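# A short proof that Chair44 is a strongly aperiodic monotile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Socolar and Taylor asked for a solid whose shape alone excludes every symmetry of infinite order from its tilings. Tsiokos answered with Chair44, a seven-cube chair carrying 192 small pyramids, and gave a computer-assisted proof. We prove his full theorem, for the same solid, by hand: tilings exist, and each is homochiral, has a unique hierarchy of supertiles, has no period and has at most 24 symmetries. Reflections are allowed and no alignment is assumed. A count of solid angle at one apex and an overlap at one midpoint put every tiling on the cubic grid. There the pyramids say only that the tiles agree on a three-colouring of the body-centred cubic lattice. The hierarchy follows from this colouring without any list of contacts.

## 1. Introduction

### 1.1. The einstein problem and Chair44

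Socolar and Taylor [ST12] asked for a simply connected tile that forces nonperiodicity, in a strong sense, by its shape. In the plane the hat and the Spectre do so [SMKGS24a, SMKGS24b]. In space the earlier candidates fell short: the Schmitt–Conway–Danzer biprism allows a screw symmetry, and the Socolar–Taylor solid stacks periodically. Tsiokos [Tsi26] found a solid $Q$, called Chair44, that meets the demand.

His proof has two halves. The geometric half shows that every tiling by $Q$ lies on a cubic grid. It analyses dihedral angles and then tests 6,862 relative positions by computer. The combinatorial half shows that grid tilings are hierarchical, using further enumerations.

The combinatorial half has since been clarified. Flicker [Fli26] replaced the pyramids by arrows or face colours and repeated the enumerations. Kamenetsky [Kam26] formulated a finite certificate for grid tilings in any dimension. The simplest earlier argument we know is Goodman-Strauss's. In [GS26a] he redraws $Q$ as a marked tile and gives a short proof whose local steps are checked on a model. In [GS26b] he treats related tiles in all odd prime dimensions, using a classification of adjacent pairs from [GS99].

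These treatments work with tiles that meet along whole unit squares. For the geometric half, which the theorem about $Q$ also needs, we know of no earlier proof except Tsiokos's.

### 1.2. Main result

We reprove the following two theorems of [Tsi26].

**Theorem 1.1.** *Congruent copies of $Q$ tile $\mathbb R^3$, and every symmetry of every such tiling has finite order.*

**Theorem 1.2.** *For the solid $Q$ defined in Section 2:*

1. *a tiling of $\mathbb R^3$ by $Q$ exists;*
2. *each tiling $T$ by $Q$ satisfies $\operatorname{Per}(T)=\{0\}$ and $|\operatorname{Sym}(T)|\le 24$;*
3. *each tiling by $Q$ is homochiral;*
4. *after one isometry all tiles of a tiling are registered, and each tile lies in exactly one supertile of each level $n\ge0$. These supertiles are chairs scaled by $2^n$, nested through the eight child poses.*

### 1.3. The idea of the proof, and its sources

Each tile has eight special points, which we call nodes, and its pyramids single out an axis at each of them. We call this axis a colour. We show that tilings by $Q$ are the grid tilings by chairs in which all nodes lie in one body-centred cubic lattice and each node receives a single colour.

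The order of the argument is Tsiokos's, and its last step is Berger's method [Ber66]. From [Tsi26] we also take the solid-angle estimate on a pyramid, the use of the cores of cells, and the two-chair seed for existence.

Goodman-Strauss observed that the tile consists of eight congruent decorated corners, and that a supertile repeats the corner markings of a tile [GS26a]. Our colour is his "flat direction" [GS26b]. The statements of Lemmas 6.2 and 6.3 follow his plan for recognizing central tiles.

What is new is the geometric argument (Theorem 4.3 and Lemma 5.1) and the use of one lattice colouring throughout the combinatorial half. Compared with [GS26b], we need not classify adjacent pairs, show that the markings permit exactly those pairs, or show that substitution preserves the list. His case analysis of a tile and the tile in its notch becomes a look at a single cell. The alignment of supertiles follows from the fact that a square has four vertices.

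### 1.4. What replaces the computer

No computation, figure or result of another paper is used in the proofs.

| Step | In [Tsi26] | Here |
|---|---|---|
| Existence | 30 contacts, 372 equations | Lemma 3.1 |
| Matching a pyramid | 24 dihedral deviations, edge graphs | Theorem 4.3 |
| Matching a panel | 6,862 poses, 299,975 collisions | Lemma 5.1 |
| Legal contacts | 2,388 poses | Lemmas 2.1, 2.2 |
| Unique parent | 33 shells, 28 conflicts | Lemmas 6.1–6.3 |
| Coarsening | 697 parent contacts | Theorem 6.5 |

### 1.5. Terminology

A *tiling by $Q$* is a family of images of $Q$ under arbitrary isometries, called *tiles*, that cover $\mathbb R^3$ and have disjoint interiors. The isometries permuting its tiles form $\operatorname{Sym}(T)$, and the vectors of the translations among them form $\operatorname{Per}(T)$. A tiling is *homochiral* if any two of its tiles are related by an orientation-preserving isometry. Theorem 1.1 says that $Q$ is *strongly aperiodic* in the sense of [SMKGS24a].

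## 2. The solid $Q$

Our description is shorter than the original one. Appendix A matches the two panel by panel, and Appendix B shows that $Q$ is a 3-ball.

### 2.1. The chair and its nodes

Let $D=\{\pm1\}^3$ and $\mathbf 1=(1,1,1)$. For $d\in D$, let $d^i$ be $d$ with its $i$th sign reversed. For $v\in D$, the *cell* $[p,p+v]$ is the axis-parallel unit cube with opposite vertices $p$ and $p+v$.

The *chair* with *centre* $p$ and *direction* $d\in D$ is the union of the seven cells $[p,p+v]$ with $v\ne d$. The missing cell $[p,p+d]$ is its *notch*. The seven points $p+v$, $v\neq d$, are its *corners*: the *back corner* $p-d$ and the six *side corners* $p\pm d^i$. The corners and the centre are its *nodes*.

The boundary of a chair consists of 24 unit squares, its *panels*, three at each node. The three panels at a node are faces of one cell, namely the cell at that corner or, for the centre, the notch.

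The *coloured chair* $(p,d,k)$, where $k\in\{1,2,3\}$, colours its nodes as follows:

> The side corners $p\pm d^i$ have colour $i$. The centre $p$ and the back corner $p-d$ have colour $k$.

We identify colour $i$ with the direction of the $i$th coordinate axis. The *frame* at a node is the right-handed triple $(a,b,c)$ of the panel edges leaving that node, ordered so that $c$ is parallel to the colour.

### 2.2. From one corner to the solid

Each panel has eight *marks*. Their coordinates $(s,t)$, measured along the two edges at its node, are listed here in cyclic order, together with two functions $A$ and $B$.

| $(8s,8t)$ | (3,2) | (5,2) | (6,3) | (6,5) | (5,6) | (3,6) | (2,5) | (2,3) |
|---|---|---|---|---|---|---|---|---|
| $A(s,t)$ | 1 | 3 | 7 | 8 | 4 | 2 | 6 | 5 |
| $B(s,t)$ | 12 | 10 | −11 | −9 | 9 | 11 | −10 | −12 |

Every mark is at least $1/4$ from the edges of the panel, and consecutive marks are at most $1/4$ apart. Also $B(t,s)=-B(s,t)$.

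Each mark is the centre of the base of a right square pyramid. The base has side $1/50$, lies in the panel, and has edges parallel to those of the panel. Put $\varepsilon=1/10000$. At a node $q$ with frame $(a,b,c)$ the apexes are

$$
\begin{aligned}
&q+sb+tc-\varepsilon A(s,t)\,a &&\text{on the panel perpendicular to } a,\\
&q+sa+tc+\varepsilon A(s,t)\,b &&\text{on the panel perpendicular to } b,\\
&q+sa+tb-\varepsilon B(s,t)\,c &&\text{on the panel perpendicular to } c.
\end{aligned}\tag{2.1}
$$

A pyramid pointing out of the chair is a *bump* and is added to it. One pointing inwards is a *dent* and is cut away. The resulting closed polyhedron is the *solid* of the coloured chair, and $Q$ is the solid of $(0,\mathbf 1,3)$.

An isometry $g$ carries the cells, panels, nodes, frames and colours of $Q$ over to $gQ$.

### 2.3. What the pyramids record

Let
$$\Lambda=2\mathbb Z^3\cup(2\mathbb Z^3+\mathbf 1)$$
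be the body-centred cubic lattice. Its other cosets in $\mathbb Z^3$ are $e_1+\Lambda$, $e_2+\Lambda$ and $e_3+\Lambda$. We write $\chi(u)=i$ when $u\in e_i+\Lambda$.

The four vertices of a unit square of the grid $\mathbb Z^3$ lie in four different cosets. A grid cell has exactly two vertices in $\Lambda$, and they are opposite.

From now on coloured chairs have their centres in $\Lambda$. The nodes of such a chair are exactly its points in $\Lambda$.

A copy of $Q$ is *registered* if it is $\rho Q+p$, where $p\in\Lambda$ and $\rho$ is one of the 24 rotations of the cube $[-1,1]^3$. These rotations respect the rule for colouring side corners, and they act simply transitively on the 24 pairs $(d,k)$. So the registered copies of $Q$ are the solids of the coloured chairs.

A family of coloured chairs is *legal* if their interiors are disjoint and any two give the same colour to each common node. It is a *legal tiling* if it also covers $\mathbb R^3$.

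**Lemma 2.1 (equal colours fit).** *The solids of a legal tiling form a tiling by $Q$.*

*Proof.* Each panel is shared by two chairs. Its node is the same for both, being its only vertex in $\Lambda$. Their frames there are right-handed and have parallel third vectors.

If the frames span the same cell, they are equal. Otherwise, if one is $(a,b,c)$, the other is $(b,-a,c)$, $(-b,a,c)$ or $(b,a,-c)$, according as the panel is perpendicular to $a$, $b$ or $c$. Substituting in (2.1) gives the same eight apexes on that panel; the last case uses $B(t,s)=-B(s,t)$.

Hence passing from chairs to solids only transfers disjoint pyramids from one chair to a neighbour. ∎

**Lemma 2.2 (reading a panel).** *Suppose $gQ$ and $g'Q$ have a common panel and the same pyramids on it. Then they have the same node on that panel and the same colour at that node, and $g^{-1}g'$ preserves orientation.*

*Proof.* Choose a pyramid on the panel of height $h=\varepsilon$ or $h=12\varepsilon$. Write its apex as
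$$q+\tfrac38u+\tfrac28w+h\nu ,$$
where $q$ is the nearest vertex of the panel, $u$ and $w$ are the panel edges at $q$, and $\nu$ is a unit normal. These data depend only on the panel and the pyramid.

For either tile, (2.1) shows that $q$ is the node and that its frame $(a,b,c)$ satisfies
$$
(u,\nu,w)=\begin{cases}(b,-a,c)\ \text{ or }\ (a,b,c)&\text{if } h=\varepsilon,\\ (a,-c,b)\ \text{ or }\ (b,c,a)&\text{if } h=12\varepsilon.\end{cases}
$$
So the colour is the direction of $w$ in the first case and of $\nu$ in the second. In all cases $\det(a,b,c)=\det(u,\nu,w)$. ∎

## 3. Tiling with $Q$

### 3.1. The substitution

Let $C=(p,d,k)$, and let $k_v$ be the colour of its corner $p+v$. The *children* of $C$ are

$$(2p,d,k)\qquad\text{and}\qquad(2p+v,\,-v,\,k_v)\quad(v\in D,\ v\ne d).$$

The first is the *central* child and the others are *outer*. The outer child at $2p+v$ fills the doubled cell $2[p,p+v]$ except for the cell at $2p$, which belongs to the central child. So the children dissect the doubled chair $2C$. They are in the eight child poses of [Tsi26] (Appendix A).

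Write $\sigma X$ for the family of all children of a family $X$.

**Lemma 3.1 (colours of the children).** *The nodes of the children of $C$ are the points $2p+v$ with $v\ne d$ and the points $2u$ with $u\in C\cap\mathbb Z^3$. Any child having such a node gives it the following colour:*

- *at $2p+v$, the colour $k_v$;*
- *at $2u$ with $u\in\Lambda$, the colour that $C$ gives to $u$;*
- *at $2u$ with $u\notin\Lambda$, the colour $\chi(u)$.*

*Proof.* The central child has colour $k$ at $2p$ and $k_v$ at $2p+v$. An outer child has colour $k_v$ at its centre $2p+v$ and at its back corner $2(p+v)$. Its side corners of colour $i$ are $2p+v\pm v^i$. These are the points $2u$ with $u=p+v-v_ie_i$ or $u=p+v_ie_i$, and for both $\chi(u)=i$. As $i$ varies, $u$ runs over the six vertices of $[p,p+v]$ outside $\Lambda$. ∎

The points $2p+v$ are interior to $2C$, so children of different chairs in a legal family can share only nodes of the form $2u$. The lemma therefore shows that $\sigma X$ is legal whenever $X$ is.

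### 3.2. Existence

**Theorem 3.2 (existence).** *There is a tiling by $Q$.*

*Proof.* Let $X=\{(0,\mathbf 1,3),(\mathbf 1,\mathbf 1,3)\}$. The second chair fills the notch of the first. Their only common node is $0$, which both colour $3$. So $X$ is legal and covers $[-1,1]^3$.

The first chair is its own central child, and the second is its own outer child with $v=-\mathbf 1$. Hence $X\subset\sigma X\subset\sigma^2X\subset\cdots$. Each $\sigma^nX$ is legal and covers $[-2^n,2^n]^3$. The union is a legal tiling, and Lemma 2.1 applies. ∎

## 4. An apex forces a companion

The *density* of a polyhedron at a point is the fraction that it occupies of a sufficiently small ball about that point. Call a point of a tile *sloping* if it lies on a closed triangular face of one of that tile's pyramids.

**Lemma 4.1 (densities).** *At a sloping point the density of $Q$ lies in $[0.44,\,0.56]$, and at an apex it is not $1/2$. At every other point of $Q$ the density is a positive multiple of $1/8$.*

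*Proof.* Near a sloping point, take the outward normal of the panel as the $z$-axis. There $Q$ is the region below the graph of a function with Lipschitz constant at most $12\varepsilon/(1/100)=0.12$. Seen from the point, $Q$ contains the unit directions with $z<-0.12$ and omits those with $z>0.12$. Each of these caps is a fraction $0.44$ of the sphere.

At an apex, either $Q$ or its complement is locally a convex cone strictly smaller than a half-space.

Any other point is interior to $Q$, or has a neighbourhood in which $Q$ agrees with the chair. In both cases $Q$ is locally a union of octants. ∎

**Corollary 4.2 (asymmetry).** *The only isometry preserving $Q$ is the identity.*

*Proof.* The centre is the only point of density $7/8$. An isometry preserving $Q$ fixes it and preserves the missing octant there, so it permutes the coordinates. By (2.1) the three notch panels carry $0$, $8$ and $4$ bumps, so the permutation is trivial. ∎

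Thus a tile determines its own cells, panels and colours.

**Theorem 4.3 (companions).** *In a tiling by $Q$, each pyramid of a tile $R$ is also a pyramid of another tile $S$. It is a bump of one and a dent of the other.*

*Proof.* The tiles have equal volume, equal diameter and disjoint interiors, so only finitely many meet any bounded set. Hence at the apex $x$ of the pyramid, the densities of the tiles containing $x$ sum to $1$.

By Lemma 4.1 the density of $R$ at $x$ is not a multiple of $1/8$. The same must then hold for another tile $S$, so $x$ is a sloping point of $S$. Together $R$ and $S$ contribute at least $0.88>7/8$, which leaves too little for a third tile.

Therefore $R$ and $S$ fill a neighbourhood of $x$ and have the same boundary in it. Four face planes of that boundary meet at $x$. A sloping point other than an apex lies on at most three faces, so $x$ is an apex of $S$.

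The two pyramids have the same apex, the same four edge rays and the same base side $1/50$. So they coincide. Since the two densities sum to $1$, one is below $1/2$ and the other above, which makes the pyramid a bump of one tile and a dent of the other. ∎

We call $S$ the *companion* of $R$ at that pyramid.

## 5. Companions force registration

The *core* of a cell is the concentric closed cube of side $3/4$. Dents are less than $1/8$ deep, so the cores of a tile's cells lie in its interior. Consequently, in a tiling by $Q$,

$$\text{two cells whose cores meet are the same cell of the same tile.}\tag{5.1}$$

**Lemma 5.1 (whole panels match).** *In a tiling by $Q$, each panel of a tile is also a panel of a tile on its other side, with the same eight pyramids.*

*Proof.* Let $\Pi$ be the panel and $\nu$ its outward unit normal. Each mark $m$ of $\Pi$ is a mark of a panel $\Pi_m$ of the companion there. This panel lies in the plane of $\Pi$. Because bump and dent are exchanged, it is a face of a cell $K_m$ of the companion on the side to which $\nu$ points.

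Let $m,m'$ be consecutive marks of $\Pi$. Their midpoint is within $1/8$ of $m$, and $m$ is at least $1/4$ from the edges of $\Pi_m$. So the point
$$\tfrac12(m+m')+\tfrac12\nu$$
lies in the core of $K_m$. By symmetry it lies in the core of $K_{m'}$. By (5.1), $\Pi_m$ and $\Pi_{m'}$ are the same panel of the same tile.

Going round the marks, we find that one panel $\Pi'$ carries all eight pyramids. Both $\Pi$ and $\Pi'$ are unit squares centred at the mean of these marks, with edges parallel to those of the bases. Hence $\Pi'=\Pi$. ∎

**Theorem 5.2 (registration).** *Move a tiling by $Q$ so that one of its tiles is $Q$ itself. Then its tiles are the solids of a legal tiling.*

*Proof.* Let $R$ be a registered tile, and let $S$ be the tile across one of its panels given by Lemma 5.1. One cell of $S$ is a grid cell, so the isometry placing $S$ preserves the grid. By Lemma 2.2 it preserves orientation, and $S$ has a node in $\Lambda$. Then the centre of $S$ is in $\Lambda$ too, so $S$ is registered.

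The set of cells of registered tiles is therefore closed under crossing a face, and so contains every grid cell. Every point of space is within $\sqrt3/8$ of the core of a grid cell, while the core of any cell contains a ball of radius $3/8$. By (5.1), every tile is registered and each grid cell belongs to exactly one tile.

It remains to compare colours at a point $q\in\Lambda$. The chairs with node $q$ are the owners of the eight cells at $q$. If two of these cells share a face and have different owners, that face is a panel with node $q$, and the owners agree on the colour of $q$ by Lemmas 5.1 and 2.2. The eight cells are connected through their faces, so all the owners agree. ∎

## 6. The hierarchy and its uniqueness

Fix a legal tiling $T$, and let $\kappa(q)$ be the colour it gives to $q\in\Lambda$. A *centre* now means the centre of a chair of $T$. Call $q,q'\in\Lambda$ *adjacent* if $q-q'\in D$. The cell $[q,q']$ belongs to exactly one chair, and that chair is centred at $q$ or at $q'$. This gives:

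> (∗) Of two adjacent points at least one is a centre. If both are, the cell between them is the notch of exactly one of the two chairs.

In particular, if a corner $p+v$ of the chair centred at $p$ is a centre, then the chair centred there has direction $-v$.

**Lemma 6.1 (a colour two steps away).** *If $p$ is a centre and $w=p\pm2e_i$ is not, then $\kappa(w)=i$.*

*Proof.* Four points are adjacent to both $p$ and $w$. Choose one, $q$, that is a corner of the chair at $p$. Since $w$ is not a centre, $q$ is one, and its chair has direction $d=p-q$. Then $w=q+d^i$ is a side corner of that chair, of colour $i$. ∎

Call a chair of $T$ *central* if all seven of its corners are centres.

**Lemma 6.2 (one side corner suffices).** *If some side corner of a chair $(p,d,k)$ is a centre, the chair is central.*

*Proof.* Let $\{i,j,l\}=\{1,2,3\}$. The side corners $p\pm d^i$ and $p\mp d^j$ differ only in coordinate $l$, and the second has colour $j\ne l$. By Lemma 6.1, if the first is a centre then so is the second. These steps join the six side corners in a hexagon, so all six are centres.

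For each $i$, the back corner $p-d$ differs from the centre $p-d^i$ only in coordinate $i$. It cannot have all three colours, so it is a centre too. ∎

The *successor* of a chair $(p,d,k)$ is the chair that fills its notch. Its centre is $p+d$.

**Lemma 6.3 (alternation).** *Of a chair and its successor, exactly one is central.*

*Proof.* Let their centres be $p$ and $p'=p+d$, and their directions $d$ and $d'$. Choose $v\in D\setminus\{\pm d,\pm d'\}$. Then $p+v$ and $p'+v$ are side corners of the two chairs, and they are adjacent. So at least one is a centre.

If both were centres, both chairs centred there would have direction $-v\ne\pm d$. The cell between them would then be the notch of neither, contrary to (∗). So exactly one is a centre, and Lemma 6.2 finishes the proof. ∎

A *cluster* is a central chair together with the seven chairs centred at its corners.

**Theorem 6.4 (unique parent).** *The clusters partition $T$. They are exactly the subfamilies of $T$ that are translates of the set of children of a coloured chair.*

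*Proof.* The chairs centred at the corners of a central chair are exactly those whose successor it is. By Lemma 6.3 they are not central, and every non-central chair has a central successor. So the clusters partition $T$.

The cluster of $(p,d,k)$ has the further members $(p+v,-v,\kappa(p+v))$ for $v\neq d$. It is thus the set of children of $(0,d,k)$ translated by $p$. Conversely, in any translated set of children in $T$, all corners of the central child are centres, so the set is a cluster. ∎

**Theorem 6.5 (coarsening).** *Translate $T$ so that some cluster is centred at $0$. Then all clusters are centred in $2\Lambda$, and $T=\sigma T'$ for a legal tiling $T'$.*

*Proof.* Any two clusters are joined by a chain of clusters in which consecutive ones share a unit square. So suppose that a cluster centred in $2\Lambda$ shares a unit square with a cluster centred at $r$. We must show that $r\in2\Lambda$.

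The faces of a cluster lie in planes at even distance from its centre. Hence one coordinate of $r$ is even. Since $r\in\Lambda$, all three are, and $r=2y$ with $y\in\mathbb Z^3$. Both clusters are then unions of doubled grid cells, so they share a doubled grid square $2F$.

The vertices of $F$ lie in four different cosets of $\Lambda$. Choose a vertex $u$ lying in neither $\Lambda$ nor $y+\Lambda$. Apply Lemma 3.1 to the first cluster, and to the second translated by $-2y$. This gives
$$\chi(u)=\kappa(2u)=\chi(u-y),$$
so $y\in\Lambda$, as required.

Each cluster is therefore the set of children of a coloured chair, and these chairs form a tiling $T'$. By Lemma 3.1, any one of them with a node $u$ gives it the colour $\kappa(2u)$. So $T'$ is legal. ∎

A *supertile of level $n$* is a translate of $\sigma^n\{C\}$ by a vector of $\Lambda$, where $C$ is a coloured chair. It fills a chair scaled by $2^n$, whose pose is that of the tile at its centre. Since $\sigma^{n+1}\{C\}=\sigma^n(\sigma\{C\})$, a supertile of level $n+1$ is the union of eight supertiles of level $n$ in the child poses.

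**Theorem 6.6 (the hierarchy).** *For every legal tiling $T$ and every $n\geq0$, the supertiles of level $n$ contained in $T$ partition $T$. Their centres lie in one coset of $2^n\Lambda$.*

*Proof.* The case $n=0$ is immediate. For the inductive step, translate so that $T=\sigma T'$ as in Theorem 6.5. It suffices to show that the supertiles of level $n+1$ in $T$ are exactly the images under $\sigma$ of the supertiles of level $n$ in $T'$.

Each such image is a supertile of level $n+1$ in $T$. Conversely, suppose $\sigma X+r\subset T$, where $X=\sigma^n\{C\}$. By Theorem 6.4, the children of each chair of $X$, translated by $r$, form a cluster. Clusters are centred in $2\Lambda$, so $r\in2\Lambda$ and $\sigma X+r=\sigma(X+r/2)$. The chairs of $T'$ are those whose children form a cluster, so $X+r/2\subset T'$. ∎

## 7. Periods, symmetries and handedness

*Proof of Theorem 1.2.* Clause (1) is Theorem 3.2. Now let $T$ be any tiling by $Q$. By Theorem 5.2 we may assume, after an isometry, that $Q\in T$ and that $T$ consists of the solids of a legal tiling. All tiles are then registered, which gives (3).

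By Theorem 6.6 each tile lies in exactly one supertile of each level. Its supertile of level $n$ must therefore be one of the eight pieces of its supertile of level $n+1$. This gives (4).

A period of $T$ permutes the supertiles of level $n$, so it is a difference of two of their centres and lies in $2^n\Lambda$. As this holds for every $n$, the period is zero.

A symmetry $g$ of $T$ takes $Q$ to a registered tile $\rho Q+p$. By Corollary 4.2, $g(x)=\rho x+p$. Two symmetries with the same $\rho$ differ by a period and so are equal. There are 24 choices of $\rho$, which gives (2). ∎

Theorem 1.1 follows from clauses (1) and (2).

## 8. Remarks and open problems

1. *Heights.* The proof uses only that the heights are nonzero and at most $12\varepsilon$, that $B$ is antisymmetric, and that the pyramids used in Lemma 2.2 can be recognized by their heights. The arithmetic condition on dihedral angles in [Tsi26] is not needed. How few pyramids would still force whole panels to match?

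2. *Bare chairs.* The definition of a cluster does not mention colours. So in a tiling by $Q$ each level of the hierarchy can be read locally from the undecorated chairs.

3. *Weaker rules.* Flicker [Fli26] finds by computer that three face colours, without arrows, force the same grid tilings. Is there an equally short proof of that?

## Use of AI systems

The proof and this text were produced by an AI model (Claude, Anthropic). No program was run, and the argument has not been checked in a proof assistant.

## Appendix A. Concordance with the original description

Adding $\mathbf 1$ to our coordinates gives those of [Tsi26]. There each pyramid is specified by its outward height in units of $\varepsilon$, on panels numbered $0$ to $23$.

Let $X,Y,Z$ be the distances of a mark from the node of its panel along the three axes. Formula (2.1) gives the outward heights below, each preceded by its panel number. They are the entries of the panel diagram in [Tsi26, §2].

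| node | frame $(a,b,c)$ | panel $\perp e_1$ | panel $\perp e_2$ | panel $\perp e_3$ |
|---|---|---|---|---|
| $(-,-,-)$ | $e_1,e_2,e_3$ | 0: $A(Y,Z)$ | 8: $-A(X,Z)$ | 16: $B(X,Y)$ |
| $(-,-,+)$ | $e_2,e_1,-e_3$ | 1: $-A(Y,Z)$ | 9: $A(X,Z)$ | 17: $B(Y,X)$ |
| $(-,+,-)$ | $e_1,e_3,-e_2$ | 2: $A(Z,Y)$ | 10: $B(X,Z)$ | 18: $-A(X,Y)$ |
| $(-,+,+)$ | $-e_2,-e_3,e_1$ | 3: $B(Y,Z)$ | 11: $A(Z,X)$ | 19: $-A(Y,X)$ |
| $(+,-,-)$ | $e_3,e_2,-e_1$ | 5: $B(Z,Y)$ | 12: $-A(Z,X)$ | 20: $A(Y,X)$ |
| $(+,-,+)$ | $-e_3,-e_1,e_2$ | 6: $-A(Z,Y)$ | 13: $B(Z,X)$ | 21: $A(X,Y)$ |
| $(+,+,-)$ | $-e_1,-e_2,e_3$ | 7: $A(Y,Z)$ | 15: $-A(X,Z)$ | 22: $B(X,Y)$ |
| centre | $e_1,e_2,e_3$ | 4: $-A(Y,Z)$ | 14: $A(X,Z)$ | 23: $-B(X,Y)$ |

For example, the mark of panel 13 with $X=5/8$ and $Z=6/8$ has height $B(6/8,5/8)=-9$. Its apex is $(3/8,\,-1+9\varepsilon,\,1/4)$. In the original coordinates this is $(11/8,\,9\varepsilon,\,5/4)$, as in the worked example of [Tsi26, §2.3].

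The eight rotations in the table of child poses of [Tsi26, §3.1] are, in order, the matrices with columns $a,b,c$ above. In the row of a corner $v$, this matrix sends $\mathbf 1$ to $a+b+c=-v$ and $e_3$ to $c$. It is therefore the rotation of our outer child $(v,-v,k_v)$. The last row gives the central child.

## Appendix B. The solid is a ball

The point $o=-\frac12\mathbf 1$ is interior to $Q$. It lies on the inner side of the plane of every panel, at distance at least $1/2$.

The plane of a triangular face leaves the plane of its panel along a base edge, with slope at most $0.12$. The projection of $o$ to the panel's plane is within $3/2$ of the line of that edge. Since $0.12\cdot\frac32<\frac12$, the point $o$ is strictly on the inner side of the triangular face's plane as well.

Hence every ray from $o$ meets $\partial Q$ exactly once, and radial rescaling maps $Q$ homeomorphically onto a closed ball.
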